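\documentclass[twocolumn,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
\newcommand{\convp}{\stackrel{\prob}{\longrightarrow}}

\begin{document}

\title{Percolation with and without a sharp threshold in uniform scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Networks with infinite-variance degrees survive the random removal of almost all their links or nodes. How they finally break apart has been described for multigraphs and for models with independent edges, but not for the uniformly random simple graph with given degrees. Bhamidi, Dhara and van der Hofstad conjectured that their picture of bond percolation extends to this graph, and that a similar picture holds for site percolation. We decide both conjectures for every degree exponent $\tau\in(2,3)$. The first is true: a unique component of order $\sqrt n$ appears at an explicit multiple of $n^{-(3-\tau)/2}$, below which the largest components have random scaling limits. The second is true for the order of the critical probability, but false for the nature of the transition. Under node failures there is no critical constant, the largest components have order $n^{(\tau-2)/2}$, and they fail to self-average throughout an unbounded window. The threshold comes from an infinite-mean weight law hidden in the finite-mean degree distribution. The dependence between edges is removed by a coupling that holds for general degree sequences.
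\end{abstract}

\maketitle

\paragraph*{Introduction: link failures versus node failures.}
Many real networks stay largely connected after most of their parts have failed at random~\cite{AJB}. The usual explanation is a power-law degree distribution with exponent $\tau\in(2,3)$, for which a giant component persists whenever links or nodes survive with a fixed probability $p>0$~\cite{Cohen,Janson,FJP}. A network with $n$ nodes therefore breaks only at a value of $p$ that vanishes with $n$. Where and how this happens has been studied rigorously along two routes, both concerned with link failures.

The first route allows multiple edges. In the configuration model, the transition occurs at $p\asymp n^{-(3-\tau)/(\tau-1)}$~\cite{DHL}, in agreement with the classical moment criterion~\cite{Cohen}. It relies, however, on the many parallel edges between the largest hubs, which a simple graph does not have.

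The second route forbids multiple edges but makes the edges independent. Here Bhamidi, Dhara and van der Hofstad~\cite{BDH} showed that the transition occurs much later, at $p=\lambda n^{-(3-\tau)/2}$. Below a finite constant $\lambda_c$, the largest components have random scaling limits. Above it, the Norros--Reittu model has a unique `tiny giant' of order $\sqrt n$. Related results cover the erased configuration model for small $\lambda$~\cite{Dhara}, the Norros--Reittu model for $\lambda\to\infty$~\cite{DH}, and graphs of preferential attachment type~\cite{MS}.

Neither route reaches the standard null model of network science, the \emph{uniformly random simple graph with given degrees}. Its edges are dependent. Results also cannot be imported from the configuration model by conditioning, since for $\tau<3$ that model is simple with vanishing probability. Ref.~\cite{BDH} conjectures that its results carry over to the uniform graph, and that similar results hold for \emph{site} percolation, with or without multiple edges. It also leaves open the existence of the tiny giant in the Chung--Lu model and in the generalized random graph.

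In this Letter we answer these three questions. We use two ideas from the work of Catanzaro, van der Hofstad and Garlaschelli on clustering with infinite-mean fitness~\cite{CHG}. The first is that, on the scale of degrees $\sqrt n$, a saturating connection probability integrated against an infinite-mean Pareto law returns a pure power. Here this identity becomes the eigenvalue equation for the threshold. The second is that a quantity controlled by a few extreme weights remains random in the limit. Here this mechanism destroys the sharp threshold under node failures. Full proofs are in the Supplementary Information (SI).

\paragraph*{The Uniform Scale-Free Graph.}
Put $\alpha=(\tau-1)/2$ and $\beta=1/(\tau-1)$, both of which lie in $(\frac12,1)$. We take degrees $d_1\ge\dots\ge d_n\ge1$ with $d_i\approx c(n/i)^\beta$ (see SI for the precise condition) and total $M=\sum_id_i$. The \emph{weight} of node $v$ is $x_v=d_v/\sqrt M$. About
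\begin{equation}
N=n\,(c/\sqrt M)^{\tau-1}\asymp n^{(3-\tau)/2}
\end{equation}
nodes have weight above $1$, and the weights have approximate density $N\nu$, where
\begin{equation}
\nu(\dd x)=2\alpha\,x^{-1-2\alpha}\,\dd x,\qquad x>0.
\end{equation}
Each model that we treat comes with a function $g$. For the uniform graph and the generalized random graph, $g(z)=z/(1+z)$. For the erased configuration model and the Norros--Reittu model, $g(z)=1-\e^{-z}$. For the Chung--Lu model, $g(z)=\min(1,z)$. In the three models with independent edges, $u$ and $v$ are joined with probability $g(x_ux_v)$.

\paragraph*{Random Failures.}
Let nodes survive with probability $p_s$ and links with probability $p_b$, all independently, and write
\begin{equation}
p=p_sp_b=\lambda/N.
\end{equation}
Bond percolation is the case $p_s=1$, and site percolation is the case $p_b=1$. We denote the surviving components by $\cC_1,\cC_2,\dots$, in decreasing order of size.

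Percolation with $p\to0$ inspects only a vanishing fraction of the edges, and so it hardly feels the degree constraints. We turn this observation into a coupling. With high probability, the percolated uniform graph lies between two percolated graphs with independent edges and connection probabilities $(1\pm o(1))g(x_ux_v)$, the smaller of which omits the nodes of low degree. The same is true of the erased configuration model.

\paragraph*{Percolation Threshold.}
A node of weight $x$ keeps on average $\lambda g(xy)\nu(\dd y)$ neighbours with weight in $\dd y$. Count each of them with the factor $y^\alpha$. This turns $\nu$ into a multiple of $y^{-1-\alpha}\dd y$, which is the infinite-mean law of Ref.~\cite{CHG}. The calculation that gives the degree of a node there gives, in our setting,
\begin{equation}
\int g(xy)\,y^\alpha\,\nu(\dd y)=\frac{x^\alpha}{\lambda_c},\quad
\frac1{\lambda_c}=2\alpha\!\int_0^\infty\!\frac{g(z)}{z^{1+\alpha}}\,\dd z.
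\label{eq:eigen}
\end{equation}
Each step of an exploration thus multiplies the expected value of $\sum x^\alpha$ by $\lambda/\lambda_c$. Explicitly,
\begin{equation}
\lambda_c=\begin{cases}
\sin(\pi\alpha)/(2\pi\alpha)&\text{if }g(z)=z/(1+z),\\
1/[2\Gamma(1-\alpha)]&\text{if }g(z)=1-\e^{-z},\\
(1-\alpha)/2&\text{if }g(z)=\min(1,z).
\end{cases}
\label{eq:lc}
\end{equation}
We prove that, for fixed $\lambda$ and whenever $p_b\to0$,
\begin{equation}
\frac{|\cC_1|}{p_s\sqrt M}\convp\lambda\!\int\! x\rho(x)\,\nu(\dd x),\qquad
\frac{|\cC_2|}{p_s\sqrt M}\convp0,
\label{eq:giant}
\end{equation}
where $\rho$ is the largest solution with $\rho(x)=O(x)$ of
\begin{equation}
\rho(x)=1-\exp\Big(-\lambda\int g(xy)\rho(y)\,\nu(\dd y)\Big).
\end{equation}
The first limit in~\eqref{eq:giant} is positive exactly when $\lambda>\lambda_c$. For $p_s=1$ this is the tiny giant, in all five models. In particular, the uniform graph and the erased configuration model have different thresholds.

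The value~\eqref{eq:lc} differs from the expression $\sqrt{\eta/(4B_\alpha)}$ in the arXiv version of Ref.~\cite{BDH}, which corresponds to replacing one factor $g$ in~\eqref{eq:lij} below by its linear upper bound. For the Norros--Reittu model with $\tau=5/2$, that expression equals $0.125$ in our normalization, while~\eqref{eq:lc} gives $0.138$. Our proofs use no result of Ref.~\cite{BDH}, and we read its conjecture with the constant~\eqref{eq:lc}.

\paragraph*{Link Failures Below the Threshold.}
For $p_s=1$ and $\lambda<\lambda_c$, a large component consists mostly of a few of the largest hubs and the leaves attached to them. Hubs $i$ and $j$ have asymptotically a Poisson number of common neighbours, with mean
\begin{equation}
\lambda_{ij}=\lambda^2\int g(i^{-\beta}y)\,g(j^{-\beta}y)\,\nu(\dd y).
\label{eq:lij}
\end{equation}
Let $\cG^{\rm b}$ be the graph on $\{1,2,\dots\}$ in which $i$ has weight $i^{-\beta}$ and the edges $ij$ are present independently with probabilities $1-\e^{-\lambda_{ij}}$. This is the limit graph of Ref.~\cite{BDH}, of the type studied by Durrett and Kesten~\cite{DK}. If $W_1^{\rm b}\ge W_2^{\rm b}\ge\cdots$ are the total weights of its components, then
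\begin{equation}
\Big(\frac{|\cC_k|}{p\,d_1}\Big)_{k\ge1}\convd\big(W_k^{\rm b}\big)_{k\ge1}.
\label{eq:bond}
\end{equation}
Together, \eqref{eq:giant} and~\eqref{eq:bond} prove the conjecture for the uniform graph.

\paragraph*{Node Failures and Lack of Self-Averaging.}
Equation~\eqref{eq:eigen} involves only the product $p_sp_b$, which suggests the same threshold for site percolation. This is misleading. When $p_b=1$, the largest hubs are deleted, and only about $\lambda$ of the $N$ nodes of weight above $1$ remain. Their weights do not average out. As in Ref.~\cite{CHG}, they converge to the extreme points of a Poisson process.

Let $\cG^{\rm s}$ be the graph on a Poisson process of intensity $\lambda\nu$ in which points $x,y$ are joined independently with probability $g(xy)$. We show that its component weights $W_1^{\rm s}\ge W_2^{\rm s}\ge\cdots$ are finite and positive for \emph{every} $\lambda\in(0,\infty)$, and that for $p_b=1$
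\begin{equation}
\Big(\frac{|\cC_k|}{p\sqrt M}\Big)_{k\ge1}\convd\big(W_k^{\rm s}\big)_{k\ge1}.
\label{eq:site}
\end{equation}
The largest components thus have order $n^{(\tau-2)/2}$, the largest one keeps fluctuating, and none dominates the others. Erasing multiple edges does not change site clusters, so~\eqref{eq:site} also holds for the configuration multigraph.

A dominant component appears once $\lambda\to\infty$. In that regime, for any mixture of failures with $p\le(\log n)^{-3}$,
\begin{equation}
\frac{|\cC_1|}{p_s\sqrt M\,\lambda^{1/(3-\tau)}}\convp
\Big[\frac{(\tau-1)\Gamma(3-\tau)}{\tau-2}\Big]^{\frac1{3-\tau}},
\label{eq:far}
\end{equation}
and $|\cC_2|/|\cC_1|\to0$ in probability. The factor $p_s$ agrees with the difference between site and bond exponents predicted by Radicchi and Castellano~\cite{RC}.

\paragraph*{Concluding Remarks.}
Exact degree constraints affect the breakdown of a scale-free network only through the function $g$. The type of failure matters more. At $p=\lambda/N$, about $\lambda/p_b$ nodes of weight above $1$ survive. If this number diverges, however slowly, there is a sharp threshold at $\lambda_c$. If $p_b$ stays fixed, the threshold is replaced by a random window that covers all $\lambda\in(0,\infty)$. We have not addressed two further questions of Ref.~\cite{BDH}: distances within the large components, and the fine behaviour as $\lambda\to\lambda_c$, where for bond percolation we show only that $|\cC_1|=o(\sqrt n)$.

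\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S.\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\roman{subsection}}

\begin{center}
\textbf{SUPPLEMENTARY INFORMATION}\\[4pt]
\emph{``Percolation with and without a sharp threshold in uniform scale-free networks''}
\end{center}

\section{Degree Sums}

We write whp for `with probability tending to $1$', and $C$ for constants that may change from line to line. We assume that $d_i\le C(n/i)^\beta$ for all $i$, and that for every $\eta>0$ there is a $\gamma>0$ such that, for large $n$,
\begin{equation}
\Big|\frac{d_i}{c(n/i)^\beta}-1\Big|\le\eta\qquad\text{for all }i\le\gamma n.
\label{S:ass}
\end{equation}
For the uniform graph the sequence must be graphical. For the configuration model, which matches half-edges uniformly, $M$ must be even. The erased model then deletes loops and merges parallel edges. In the other models the $d_i$ need not be integers.

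Note that $n\le M\le Cn$ and $c(n/i)^\beta/\sqrt M=(N/i)^\beta$. Hence at most $CNy^{-2\alpha}$ nodes have weight above $y$. Summing over dyadic ranges gives, for every $y>0$,
\begin{equation}
\sum_{v:\,x_v>y}x_v^t\le CNy^{t-2\alpha}\quad(0\le t<2\alpha),\qquad
\sum_{v:\,x_v\le y}x_v^t\le CNy^{t-2\alpha}\quad(t>2\alpha).
\label{S:mom}
\end{equation}
The cases $t=1$ and $t=2$ imply that, for every $a>0$,
\begin{equation}
\sum_vd_v\min(1,ad_v)\le CMa^{2\alpha-1}.
\label{S:ui}
\end{equation}
If $\xi=\xi_n$ satisfies $N\xi^{-2\alpha}\to\infty$ and $\xi\sqrt M\to\infty$, then~\eqref{S:ass} gives
\begin{equation}
\nu_n:=\frac1{N\xi^{-2\alpha}}\sum_v\delta_{x_v/\xi}\longrightarrow\nu\qquad\text{weakly on }[\varepsilon,\infty)\text{ for each }\varepsilon>0.
\label{S:emp}
\end{equation}
Each of the three functions $g$ is increasing, concave and $1$-Lipschitz. It satisfies $g(z)\ge z-z^2$ and $\frac12\min(1,z)\le g(z)\le\min(1,z)$.

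To describe the failures, we toss a coin of bias $p_s$ for each node and one of bias $p_b$ for each pair of nodes. Let $\Pi$ be the set of pairs that survive together with both their ends. For a graph $G$, let $G_p$ be the graph on the surviving nodes with edge set $G\cap\Pi$. Given that $u$ survives, the events $\{uv\in\Pi\}$ for $v\ne u$ are independent and have probability $p$. We assume throughout that $p\le(\log n)^{-3}$, and we write $\lambda_n=pN$ and $x(S)=\sum_{v\in S}x_v$.

\section{Coupling with Independent Edges}

Let $\Delta=d_1$, and let $J$ be the sum of the $\Delta$ largest degrees. For our sequences, $\Delta=O(n^\beta)$ and $J=O(n(\Delta/n)^{1-\beta})$, so the following theorem applies.

\begin{theorem}\label{T:sand}
Let $G$ be the uniform graph or the erased configuration model, for any degree sequence with $d_n\ge1$, $J=o(M)$ and $\Delta\le M/(\log n)^3$. There are $\varepsilon_n\to0$ and graphs $G^-\subseteq G^+$, independent of $\Pi$, each with independent edges of probabilities
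\[
g^+_{uv}=\min\{1,(1+\varepsilon_n)g(x_ux_v)\},\qquad
g^-_{uv}=(1-\varepsilon_n)\,g(x_ux_v)\,\mathbf 1\{d_u,d_v\ge(\log n)^3\},
\]
which can be coupled with $G_p$ so that $G_p^-\subseteq G_p\subseteq G_p^+$ whp.
\end{theorem}

The conclusion is immediate for the three models with independent edges. For the other two, we use a three-edge switching that underlies the edge probability estimates of Refs.~\cite{GHSS,GO}. We must condition on about $pn$ absent pairs at each node, so we measure these pairs by their degree sum instead of their number. The pair-by-pair coupling follows the approach to the sandwich problem for regular graphs~\cite{KV}.

\begin{lemma}[Conditional edge probabilities]\label{L:switch}
Let $F$ be a set of pairs, and let $Q=\max_u\sum_{v:\,uv\in F}d_v$. Condition on the edges that lie on $F$ (in the configuration model, on the matched half-edges that form them). Let $h$ be their number, let $d'_u$ be the degree of $u$ after their removal, and suppose that $\eta=(J+Q+\Delta+h)/M$ is sufficiently small. For $uv\notin F$, put $z=d'_ud'_v/M$. The conditional probability that $u$ and $v$ are adjacent is at most $(1+O(\eta))g(z)$. It is at least $(1-o(1))g(z)$, uniformly as $\eta\to0$ and $\min(d'_u,d'_v)\to\infty$.
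\end{lemma}

\begin{proof}
Call an edge \emph{free} if it does not lie on $F$. There are $M-2h$ oriented free edges.

We start with the uniform graph. Call a pair of distinct nodes \emph{available} if it is neither an edge nor in $F$. For any node $w$, at most $J+Q+\Delta$ oriented edges start at a node that does not form an available pair with $w$. Let $\mathcal A_1$ and $\mathcal A_0$ be the sets of graphs consistent with the conditioning that do and do not contain $uv$.

Given a graph in $\mathcal A_1$, choose oriented free edges $(a,a')$ and $(b,b')$ such that $a,b\notin\{u,v\}$, $a',b'\notin\{u,v,a,b\}$, and $ua$, $vb$, $a'b'$ are available. We allow $a=b$. The replacement
\begin{equation}
uv,\ aa',\ bb'\quad\longmapsto\quad ua,\ vb,\ a'b'
\label{S:sw}
\end{equation}
gives a graph in $\mathcal A_0$. Each restriction excludes $O(\eta M)$ oriented edges, so there are $(1+O(\eta))M^2$ choices.

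To reverse the move from a graph in $\mathcal A_0$, we choose free edges $ua$ and $vb$. We then choose an oriented free edge $(a',b')$ that avoids $\{u,v,a,b\}$ and for which $aa'$ and $bb'$ are available. There are $(1+O(\eta))d'_ud'_vM$ choices. Thus $|\mathcal A_1|=(1+O(\eta))z|\mathcal A_0|$, and the probability is $(1+O(\eta))z/(1+z)$.

In the configuration model, let $\mathcal A_j$ be the set of consistent matchings with exactly $j$ edges between $u$ and $v$. We apply~\eqref{S:sw} to half-edges, using one of the $uv$ edges and two further distinct free edges. We now require only that $a\ne v$, $b\ne u$, $a',b'\notin\{u,v\}$ and $ua,vb,a'b'\notin F$. Loops are allowed. The reverse move chooses one half-edge at $u$ and one at $v$, each in a free edge that does not join $u$ to $v$. It then chooses an oriented free edge $(a',b')$ avoiding $\{u,v\}$ with $aa',bb'\notin F$. Counting as before,
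\[
|\mathcal A_{j+1}|=(1+O(\eta))\frac{(d'_u-j)(d'_v-j)}{(j+1)M}\,|\mathcal A_j|.
\]
Hence $\sum_j|\mathcal A_j|/|\mathcal A_0|\le\e^{(1+O(\eta))z}$, and the upper bound follows by concavity of $g$. For the lower bound, keep only the terms with $j\le k=\lfloor\min(d'_u,d'_v)^{1/2}\rfloor$. The probability is then at least $1-(\sum_{j\le k}\tilde z^j/j!)^{-1}$, where $\tilde z=(1-o(1))z$. As $k\to\infty$, this equals $(1-o(1))(1-\e^{-\tilde z})$ uniformly in $\tilde z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sand}]
We count edges with multiplicity. We claim that whp
\begin{enumerate}
\item[(i)] $\sum_{v:\,uv\in\Pi}d_v\le2pM+\Delta(\log n)^2$ for every $u$;
\item[(ii)] at most $\sqrt p\,M$ edges lie on $\Pi$;
\item[(iii)] every $u$ with $d_u\ge(\log n)^3$ has at most $(2p+(\log n)^{-1/2})d_u$ edges on $\Pi$.
\end{enumerate}
A sum $S$ of independent variables in $[0,B]$ satisfies $\prob(S\ge2\E S+t)\le\e^{-t/B}$. With $B=\Delta$ this gives (i), and (ii) follows from Markov's inequality. Conditionally on the graph, the same tail bound with $B=d_u/(\log n)^2$ gives (iii), provided that no edge at $u$ has multiplicity above $B$. This is automatic in the uniform graph. In the configuration model, put $k=\lceil B\rceil\ge\log n$. A given pair $uv$ has multiplicity at least $k$ with probability at most $\binom{d_u}{k}(\Delta/(M-2\Delta))^k\le(C/\log n)^{k}$, which allows a union bound.

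Given $\Pi$, reveal its pairs one at a time, using i.i.d.\ uniform variables $U_{uv}$ on $[0,1]$. Declare $u$ and $v$ adjacent if $U_{uv}$ is at most the conditional probability of adjacency given the past. In the configuration model, then also sample the matched half-edges on $uv$ from their conditional law. This generates the edges on $\Pi$ with the correct distribution. Put $G^\pm=\{uv:U_{uv}\le g^\pm_{uv}\}$.

When (i)--(iii) hold, Lemma~\ref{L:switch} applies at every step with $\eta=o(1)$. Moreover $d'_u\le d_u$ for all $u$, and $d'_u=(1-o(1))d_u$ if $d_u\ge(\log n)^3$. For a suitable $\varepsilon_n\to0$, every conditional probability therefore lies in $[g^-_{uv},g^+_{uv}]$.
\end{proof}

\section{From Component Weights to Component Sizes}

From now on $G$ is any of the five models. Let $\ell_u$ be the number of neighbours of $u$ in $G_p$ that have degree one in $G_p$.

\begin{lemma}[Sizes are governed by leaves]\label{L:size}
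(a) Whp, every component $\cC$ of $G_p^+$ satisfies $|\cC|\le(1+o(1))p\sqrt M\,x(\cC)+3(\log n)^2$.

(b) Uniformly as $pd_u\to\infty$, we have $\E[(pd_u-\ell_u)_+\mid u\text{ survives}]=o(pd_u)$.
\end{lemma}

\begin{proof}
(a) Explore a component one node at a time. Given the past, the number of new nodes found from $u$ is a sum of independent indicators of total mean at most $p\sum_vg^+_{uv}\le(1+\varepsilon_n)pd_u$. The associated exponential supermartingale shows that, for $t>0$,
\[
\E\exp\big[t(|\cC|-1)-(\e^t-1)(1+\varepsilon_n)p\sqrt M\,x(\cC)\big]\le1.
\]
The exponent exceeds $2\log n$ with probability at most $n^{-2}$. Take $t=1/\log n$ and sum over the starting node.

(b) Let $D_u$ be the degree of $u$ in $G$. We first check that $\E|D_u-d_u|=o(d_u)$, which is trivial for the uniform graph. In the other models $\prob(uv\in G)\ge z-z^2$ with $z=x_ux_v$, by inclusion--exclusion in the case of the configuration model. So~\eqref{S:ui} with $a=\Delta/M$ gives $\E D_u\ge(1-o(1))d_u$. It remains to note that either $D_u\le d_u$, or $D_u$ has mean and variance at most $d_u$.

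Given $G$, the degree of $u$ in $G_p$ is $\mathrm{Bin}(D_u,p)$. Its expected distance from $pd_u$ is therefore $o(pd_u)$. Next, $\prob(uv\in G)\le2d_ud_v/M$, using Lemma~\ref{L:switch} with $F=\emptyset$ where needed. The expected number of neighbours of $u$ in $G_p$ that have another edge is thus at most $\sum_v2p(d_ud_v/M)\min(1,pd_v)$. By~\eqref{S:ui}, this is $o(pd_u)$.
\end{proof}

The next lemma reduces all our results to statements about $G^\pm$.

\begin{lemma}[Reduction to the hubs]\label{L:red}
Fix $\delta>0$, and let $s=s_n$ satisfy $p\sqrt M\,s\gg(\log n)^2$. Let $H$ be a deterministic set of nodes with $\min_{u\in H}pd_u\to\infty$ and $p_sx(H)=O(s)$. Let $B_1,\dots,B_r$ be disjoint random sets of surviving nodes of $H$, in decreasing order of weight, and put $B_k=\emptyset$ for $k>r$. Let $\mathcal E$ be the event that
\begin{enumerate}
\item[(i)] each $B_k$ lies within one component of $G_p^-$;
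\item[(ii)] $B_1,\dots,B_r$ lie in distinct components of $G_p^+$, of weights at most $x(B_k)+\delta s$ respectively;
\item[(iii)] all other components of $G_p^+$ have weight at most $\delta s$.
\end{enumerate}
Then, whp on $\mathcal E$,
\[
\sup_k\Big|\frac{|\cC_k|}{p\sqrt M}-x(B_k)\Big|\le2\delta s.
\]
\end{lemma}

\begin{proof}
Measure sizes in units of $p\sqrt M$. By Lemma~\ref{L:size}(b) and Markov's inequality, the sum of $(pd_u-\ell_u)_+$ over the surviving nodes of $H$ is $o(s)$ in these units, in probability. By Theorem~\ref{T:sand} and (i), the component of $G_p$ that contains $B_k$ therefore has size at least $x(B_k)-o(s)$.

The ratios $x(B_1)/s$ are tight. So, by Lemma~\ref{L:size}(a), the component of $G_p^+$ that contains $B_k$ has size at most $x(B_k)+\delta s+o(s)$. Any other component of $G_p$ lies in the remainder of one of these components, or in a component covered by (iii). In both cases its size is at most $\delta s+o(s)$. Finally, sorting two sequences does not increase the supremum distance between them.
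\end{proof}

\section{The Giant Component}

\begin{theorem}\label{T:giant}
(a) If $\lambda_n\to\lambda\in(0,\infty)$ and $p_b\to0$, then~\eqref{eq:giant} holds, and its first limit is positive if and only if $\lambda>\lambda_c$.

(b) If $\lambda_n\to\infty$, then~\eqref{eq:far} holds with $\lambda=\lambda_n$, and $|\cC_2|/|\cC_1|\to0$ in probability.
\end{theorem}

We prove both parts together. In case (a), put $\xi=1$ and $\kappa(y,y')=\lambda g(yy')$. In case (b), put $\xi=\lambda_n^{-1/(3-\tau)}$ and $\kappa(y,y')=yy'$. In both cases, let
\[
y_v=x_v/\xi,\qquad m=p_sN\xi^{-2\alpha},\qquad s=m\xi,\qquad
\kappa_n(y,y')=\lambda_n\xi^{-2\alpha}g(\xi^2yy').
\]
Then $p_b\,g(x_ux_v)=\kappa_n(y_u,y_v)/m$. We have $m\to\infty$, since $m=\lambda_n/p_b$ in case (a) and $m=\xi^{-2}/p_b$ in case (b). Also $\kappa_n\to\kappa$ locally uniformly, and $\kappa_n(y,y')\le\Lambda yy'$ for a constant $\Lambda$.

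In both cases $p\xi\sqrt M\to\infty$; in case (b) this holds because $\xi\sqrt M\asymp p^{-1/(3-\tau)}$. So~\eqref{S:emp} applies, with $\nu_n=(p_s/m)\sum_v\delta_{y_v}$. By~\eqref{S:mom},
\begin{equation}
\int_{y\le\varepsilon}y^2\,\dd\nu_n\le C\varepsilon^{2-2\alpha},\qquad
\int_{y>1/\varepsilon}y\,\dd\nu_n\le C\varepsilon^{2\alpha-1},\qquad
\int y\min(1,ay)\,\dd\nu_n\le Ca^{2\alpha-1},
\label{S:tails}
\end{equation}
and the same bounds hold for $\nu$.

Write $Tf(y)=\int\kappa(y,y')f(y')\,\nu(\dd y')$. Let $\rho_\varepsilon$ be the largest function that vanishes outside $I_\varepsilon=[\varepsilon,1/\varepsilon]$ and solves $f=1-\e^{-Tf}$ on $I_\varepsilon$. Put $\zeta_\varepsilon=\int y\rho_\varepsilon\,\dd\nu$.

We use the following special case of \cite[Theorems 3.1, 6.1 and 9.10]{BJR}. Suppose that nodes have types in $I_\varepsilon$, and that their empirical measure divided by $m$ converges in probability to $\nu$ on $I_\varepsilon$. Join them independently with probabilities $(\kappa+o(1))/m$, where the error is uniform. Then the sum of the types in the largest component, divided by $m$, converges in probability to $\zeta_\varepsilon$. Moreover, $\zeta_\varepsilon>0$ if and only if the norm of $T$ on $L^2(I_\varepsilon,\nu)$ exceeds $1$.

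\subsection{The fixed-point equation}

Since $\rho_\varepsilon(y)\le\min(1,\Lambda\zeta_\varepsilon y)$, \eqref{S:tails} gives $\zeta_\varepsilon\le C\zeta_\varepsilon^{2\alpha-1}$. Hence $\zeta_\varepsilon$ is bounded. As $\varepsilon\downarrow0$, the functions $\rho_\varepsilon$ increase to a solution $\rho$ of $\rho=1-\e^{-T\rho}$. Further, $\zeta_\varepsilon\uparrow\zeta:=\int y\rho\,\dd\nu<\infty$ and $\rho(y)\le T\rho(y)\le\Lambda\zeta y$.

\begin{lemma}[$\rho$ is the largest subsolution]\label{L:fix}
In case (a), $\zeta>0$ if and only if $\lambda>\lambda_c$. In case (b), $\zeta$ is the limit in~\eqref{eq:far}. In both cases, if $0\le f(y)\le Cy$ and $f\le1-\e^{-Tf}$, then $f\le\rho$.
\end{lemma}

\begin{proof}
Suppose first that $\lambda\le\lambda_c$ in case (a). If $f$ is not almost everywhere zero, then $Tf>0$, and so $f<Tf$. The integral $\int fy^\alpha\,\dd\nu$ is finite because $f\le\min(1,Cy)$. By~\eqref{eq:eigen},
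\[
\int fy^\alpha\,\dd\nu<\int(Tf)\,y^\alpha\,\dd\nu=\frac\lambda{\lambda_c}\int fy^\alpha\,\dd\nu,
\]
a contradiction. Thus $f=0$, and in particular $\rho=0$.

If $\lambda>\lambda_c$, the Rayleigh quotient of $y^\alpha$ on $I_\varepsilon$ equals
\[
\frac\lambda{2\log(1/\varepsilon)}\int_\varepsilon^{1/\varepsilon}\frac{\dd y}y\;2\alpha\int_{\varepsilon y}^{y/\varepsilon}\frac{g(z)}{z^{1+\alpha}}\,\dd z.
\]
This tends to $\lambda/\lambda_c>1$ as $\varepsilon\downarrow0$, so $\zeta>0$. In case (b), the norm is $\int_{I_\varepsilon}y^2\,\dd\nu\to\infty$, so again $\zeta>0$. There $\rho(y)=1-\e^{-\zeta y}$, and integration gives $\zeta=(\tau-1)\Gamma(3-\tau)\zeta^{\tau-2}/(\tau-2)$.

It remains to compare $f$ with $\rho$ when $\zeta>0$. The kernel $\kappa$ is bounded below by a multiple of $\min(1,y)\min(1,y')$. Hence, for every nonzero $\phi\ge0$, the function $T\phi$ is bounded below by a positive multiple of $\min(1,y)$. The same is then true of $\rho$, so $t=\sup f/\rho$ is finite.

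Suppose that $t>1$. Then $f\le1-(1-\rho)^t<t\rho$. On $[1,\infty)$ the function $\rho$ is bounded away from zero, so this inequality keeps $f/\rho$ bounded away from $t$ there. On $(0,1]$, take $\phi=t\rho-f$ and recall that $T\rho\le\Lambda\zeta y$. This gives $Tf\le t'T\rho$ for some $t'\in(1,t)$, and hence $f\le1-(1-\rho)^{t'}\le t'\rho$. We have contradicted the definition of $t$.
\end{proof}

\subsection{Upper bound on the weight of large components}

We use a ghost field, as in Ref.~\cite{AB}. Mark each node $v$ independently with probability $1-\e^{-y_v/\sqrt m}$. Let $r_v$ be the probability that the component of $v$ in $G_p^+$ contains a mark, given that $v$ survives.

Let $\chi_u$ indicate that $u$ survives and is connected to a mark without using $v$. These indicators are increasing functions of independent variables, and $\E\chi_u\le p_sr_u$. The Harris inequality gives
\[
1-r_v=\e^{-y_v/\sqrt m}\,\E\prod_{u\ne v}(1-p_bg^+_{uv}\chi_u)\ge\e^{-y_v/\sqrt m}\prod_{u\ne v}(1-pg^+_{uv}r_u).
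\]
Define $V_n(y)=(p_s/m)\sum_u\kappa_n(y,y_u)r_u$ and $Z_n=(p_s/m)\sum_uy_ur_u$. As $p\to0$, we obtain, uniformly in $v$,
\begin{equation}
r_v\le1-\exp\big[-y_v/\sqrt m-(1+o(1))V_n(y_v)\big].
\label{S:r}
\end{equation}
Since $V_n(y)\le\Lambda Z_ny$, \eqref{S:tails} and~\eqref{S:r} give $Z_n\le C(1+Z_n)^{2\alpha-1}$. Thus $Z_n$ is bounded, $r_v\le\min(1,Cy_v)$, and the functions $V_n$ are uniformly Lipschitz.

Consider any subsequence along which $V_n$ converges locally uniformly, say to $V$, and put $f=1-\e^{-V}$. On $I_\varepsilon$, \eqref{S:r} says that $r_v\le f(y_v)+o(1)$. The contribution of the nodes outside $I_\varepsilon$ is controlled by~\eqref{S:tails}. Letting $n\to\infty$ and then $\varepsilon\downarrow0$, we find that $V\le Tf$ and $\limsup Z_n\le\int yf\,\dd\nu$. Lemma~\ref{L:fix} gives $f\le\rho$. Hence $\limsup Z_n\le\zeta$ along the whole sequence.

Fix $\delta>0$, and let $X$ be the total weight of the components of $G_p^+$ that have weight at least $\delta s$. Each of them contains a mark with probability at least $1-\e^{-\delta\sqrt m}$. Therefore
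\begin{equation}
\E X\le(1+o(1))\,p_s\sum_vx_vr_v\le(\zeta+o(1))s.
\label{S:X}
\end{equation}

\subsection{Proof of Theorem~\ref{T:giant}}

Let $H=\{v:y_v\in I_\varepsilon\}$. Its nodes satisfy $pd_v\to\infty$, and hence $d_v\ge(\log n)^3$ for large $n$. Also $p_sx(H)=O(s)$. The size scale $p\sqrt M\,s$ equals $\lambda_np_s\sqrt M$ in case (a) and $\lambda_n^{1/(3-\tau)}p_s\sqrt M$ in case (b). It is at least of order $n^{\alpha-1/2}$, so Lemma~\ref{L:red} is available.

If $\zeta=0$, then~\eqref{S:X} gives $X=0$ whp, and we apply Lemma~\ref{L:red} with $r=0$.

If $\zeta>0$, take $\delta<\zeta/2$, and let $B_1$ be the largest component of $G_p^-$ restricted to $H$. The cited result gives $x(B_1)/s\to\zeta_\varepsilon$ in probability. Since $\varepsilon$ is arbitrary, $X\ge(\zeta-o(1))s$ whp. Together with~\eqref{S:X}, this shows that $X/s\to\zeta$ in probability. Now fix $\varepsilon$ with $\zeta_\varepsilon>\zeta-\delta/2$. Then $X-x(B_1)<\delta s$ whp, so $\mathcal E$ holds whp with $r=1$.

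In either case, the theorem follows on letting $\delta\downarrow0$.\hfill$\square$

\section{Link Failures Below the Threshold}
\label{S:bondsec}

\begin{theorem}\label{T:bond}
Let $p_s=1$ and $\lambda_n\to\lambda\in(0,\lambda_c)$. Almost surely, the component weights of $\cG^{\rm b}$ are finite and can be listed in decreasing order. The convergence~\eqref{eq:bond} holds in the supremum norm.
\end{theorem}

The description by two-step paths between hubs is due to Ref.~\cite{BDH}. We control all other paths through a discrete form of~\eqref{eq:eigen}. Fix $\theta\in(\lambda/\lambda_c,1)$.

\begin{lemma}[Contraction of the $\alpha$-th moment]\label{L:contr}
For large $n$, every node $u$ and every $L\ge1$,
\[
\sum_vpg^+_{uv}x_v^\alpha\le\theta x_u^\alpha,\qquad
\sum_{v:\,x_ux_v\notin[1/L,L]}pg^+_{uv}x_v^\alpha\le CL^{\alpha-1}x_u^\alpha.
\]
\end{lemma}

\begin{proof}
Take $\eta$ and $\gamma$ as in~\eqref{S:ass}. The function $\phi(x)=g(x_ux)x^\alpha$ is increasing. Hence, by~\eqref{eq:eigen},
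\[
\sum_{v\le\gamma n}\phi(x_v)\le\int_0^\infty\phi\big((1+\eta)(N/t)^\beta\big)\,\dd t=(1+\eta)^{2\alpha}Nx_u^\alpha/\lambda_c.
\]
The nodes $v>\gamma n$ have bounded degrees. Their contribution to the first sum in the lemma is at most $Cpnx_uM^{-(1+\alpha)/2}\le Cpd_1^{1-\alpha}x_u^\alpha$, and $pd_1^{1-\alpha}=O(n^{-(1-\alpha)(1-\beta)})$. Choosing $\eta$ small proves the first bound.

For the second bound, use $g(z)\le z$ when $x_v<1/(Lx_u)$ and $g\le1$ when $x_v>L/x_u$. By~\eqref{S:mom}, the two parts are at most $CL^{\alpha-1}x_u^\alpha$ and $CL^{-\alpha}x_u^\alpha$. Finally, $L^{-\alpha}\le L^{\alpha-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bond}]
Write $[K]=\{1,\dots,K\}$ and fix $\delta>0$. We apply Lemma~\ref{L:red} with $s=x_1$ and $H=[K]$. This is allowed because $pd_1\asymp n^{\alpha+\beta-1}$ and $\alpha+\beta>1$.

\emph{The graph on the hubs.} Let $\Gamma_K^\pm$ join $i,j\in[K]$ if they have a common neighbour in $G_p^\pm$. Whp no edge inside $[K]$ survives. The nodes $v>K$ choose their neighbours in $[K]$ independently, and each is adjacent to two given hubs with probability at most $p^2$. Apply~\eqref{S:emp} with $\xi=N^{-\beta}$, for which $N\xi^{-2\alpha}=N^2$ and $\xi\sqrt M\asymp n^{1-\beta}$. Using~\eqref{S:mom} for the tails, we obtain
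\[
\sum_vp^2g^\pm_{iv}g^\pm_{jv}\longrightarrow\lambda_{ij}.
\]
The expected number of nodes adjacent to three hubs is therefore $O(p)$. The numbers of common neighbours thus converge jointly to independent Poisson variables. So both graphs $\Gamma_K^\pm$ converge in law to the restriction of $\cG^{\rm b}$ to $[K]$. As $\Gamma_K^-\subseteq\Gamma_K^+$, they coincide whp.

\emph{Components without large hubs.} Sum over the paths that avoid $[K_0]$, and bound the weight of the endpoint $v$ by $x_{K_0}^{1-\alpha}x_v^\alpha$. Lemma~\ref{L:contr} gives, for the components of $G_p^+$,
\[
\E\sum_{\cC\cap[K_0]=\emptyset}x(\cC)^2\le\frac{x_{K_0}^{1-\alpha}}{1-\theta}\sum_{u>K_0}x_u^{1+\alpha}\le Cx_1^2K_0^{1-2\beta}.
\]
Since $2\beta>1$, we can fix $K_0$ so that, with probability at least $1-\delta$, all these components have weight at most $\delta x_1$.

\emph{Components of large hubs.} Let $i\le K_0$. Call a self-avoiding path $i=v_0,\dots,v_k$ in $G_p^+$ \emph{regular} if $k\le k_0$ and every product $x_{v_{j-1}}x_{v_j}$ lies in $[1/L,L]$. By Lemma~\ref{L:contr} and the bound $x_v\le x_1^{1-\alpha}x_v^\alpha$, the endpoints of the other paths have expected total weight at most
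\[
x_1\Big[\frac{\theta^{k_0}}{1-\theta}+\frac{CL^{\alpha-1}}{(1-\theta)^2}\Big].
\]
On a regular path, the nodes in even positions have weight at least $L^{-k_0}x_{K_0}$. They therefore lie in $[K]$, for a constant $K$ depending on $K_0$, $k_0$ and $L$. So a regular path of even length ends in the component of $i$ in $\Gamma_K^+$. The nodes in odd positions have weight at most $L^{k_0}/x_{K_0}=o(1)$. By Lemma~\ref{L:contr}, the endpoints of regular paths of odd length thus have expected total weight $o(x_1^\alpha)=o(x_1)$.

Choose $k_0$ and $L$ large. With probability at least $1-\delta$, the component of every $i\le K_0$ in $G_p^+$ is then heavier than its component in $\Gamma_K^+$ by less than $\min(\delta x_1,x_{K_0})$. In that case, two hubs of $[K_0]$ that are connected in $G_p^+$ are connected in $\Gamma_K^+$. Let the sets $B_k$ be the components of $\Gamma_K^+$ that meet $[K_0]$. We have shown that $\prob(\mathcal E)\ge1-2\delta-o(1)$.

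\emph{Passage to the limit.} For $K'>K$, each component of $\Gamma_{K'}^+$ lies within a component of $G_p^+$. So, on $\mathcal E$, properties (ii) and (iii) of Lemma~\ref{L:red} also hold with $\Gamma_{K'}^+$ in place of $G_p^+$. Let $n\to\infty$ and then $K'\to\infty$. With probability at least $1-2\delta$, the same two properties hold in $\cG^{\rm b}$, with $s=1$ and with the sets $B_k$ defined from its restriction to $[K]$.

As $\delta$ is arbitrary, the component weights of $\cG^{\rm b}$ are almost surely finite, and only finitely many exceed any positive number. With probability at least $1-2\delta-o(1)$, each side of~\eqref{eq:bond} is within $2\delta$ of the corresponding sequence of normalized weights of the $B_k$. These sequences converge in law by the first step. Letting $\delta\downarrow0$ completes the proof.
\end{proof}

\section{Node Failures and Lack of Self-Averaging}

We allow any fixed $p_b\in(0,1]$. Accordingly, let $\cG^{\rm s}$ be the graph on a Poisson process of intensity $(\lambda/p_b)\nu$ with independent edges of probability $p_b\,g(xy)$. For $p_b=1$ this is the graph of the main text.

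\begin{theorem}\label{T:site}
Let $p_b$ be fixed and $\lambda_n\to\lambda\in(0,\infty)$. Almost surely, the component weights of $\cG^{\rm s}$ can be listed in decreasing order, and $0<W_k^{\rm s}<\infty$ for every $k$. The law of $W_1^{\rm s}$ has unbounded support. The convergence~\eqref{eq:site} holds in the supremum norm.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{L:red} with $s=1$ and $H=\{v:x_v\ge\varepsilon\}$. Here $p\sqrt M\asymp n^{\alpha-1/2}$, and $p_sx(H)=O(1)$ by~\eqref{S:mom}.

Since $p_sN\to\lambda/p_b$, \eqref{S:emp} shows that the surviving weights in $H$ converge to a Poisson process of intensity $(\lambda/p_b)\nu$ on $[\varepsilon,\infty)$. Their number is tight. Hence $G_p^+$ and $G_p^-$ agree on $H$ whp, and their restrictions to $H$ converge in law to the restriction of $\cG^{\rm s}$ to $[\varepsilon,\infty)$.

Put
\[
\sigma(a)=2p\sum_{v:\,x_v<a}x_v^2\le Ca^{3-\tau}.
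\]
Given $\delta\in(0,\frac12)$, fix $a$ such that $\sigma(a)\le p_b\delta^3$ for large $n$. Call a node \emph{large} if its weight is at least $a$, and \emph{small} otherwise. We count paths using $g^+_{uv}\le2x_ux_v$. After summation, each small interior node contributes a factor $\sigma(a)$. So does a small endpoint that is counted with its weight.

It follows that the components of $G_p^+$ without large nodes satisfy
\[
\E\sum_{\cC}x(\cC)^2\le p_s\sum_{u:\,x_u<a}x_u^2\sum_{k\ge0}\sigma(a)^k\le\frac{\sigma(a)}{p_b}\le\delta^3.
\]
With probability at least $1-\delta$, they all have weight at most $\delta$.

Now let $\varepsilon<a$. Consider the self-avoiding paths that start at a large node, have only small interior nodes, and visit a node outside $H$. Let $R=p_s\sum_{v:\,x_v\ge a}x_v$, which is bounded for fixed $a$, and let
\[
\Sigma=\sum_{k\ge1}k\,\sigma(\varepsilon)\sigma(a)^{k-1}\le4\sigma(\varepsilon).
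\]
The expected number of such paths that end at a large node is at most $2R^2\Sigma$. The expected total weight of the endpoints of those that end at a small node is at most $R\Sigma$. For small enough $\varepsilon$, with probability at least $1-\delta$, there is no path of the first kind, and the endpoints of the second kind have total weight at most $\delta$.

Let the sets $B_k$ be those components of $G_p^+$ restricted to $H$ that contain a large node. Suppose that the last event holds, and cut any path at its large nodes. We see that two large nodes connected in $G_p^+$ are connected within $H$. We also see that any node connected to $B_k$, but not in it, is the endpoint of a path of the second kind. Hence $\prob(\mathcal E)\ge1-2\delta-o(1)$.

The passage to the limit is the same as in Section~\ref{S:bondsec}, with the restriction of $G_p^+$ to $\{v:x_v\ge\varepsilon'\}$ in place of $\Gamma_{K'}^+$, and with $\varepsilon'\downarrow0$. It proves~\eqref{eq:site}, and shows that the component weights of $\cG^{\rm s}$ are finite and can be ordered.

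Finally, $\int_0^1x\,\nu(\dd x)=\infty$, so the total weight of $\cG^{\rm s}$ is almost surely infinite. There are therefore infinitely many components, and every $W_k^{\rm s}$ is positive. The weight $W_1^{\rm s}$ is at least the largest Poisson point, so $\prob(W_1^{\rm s}>t)\ge1-\exp(-\lambda t^{-2\alpha}/p_b)>0$ for all $t>0$. Thus the largest component fails to self-average at every finite $\lambda$, including all $\lambda>\lambda_c$.
\end{proof}

\end{document}
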